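\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\Box$}
\title{Penalization of the Brownian motion by its local times:\\
a short proof by time change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract:} In this article, we give a short proof of Najnudel's
theorem on the convergence, as $t\to\infty$, of the Wiener measure weighted by
a dominated functional of the local times at time $t$. We erase the
excursions of the path outside an interval. Given the reflected Brownian
motion which remains, the time spent in the interval has an explicit law, and
the theorem follows by dominated convergence.

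\section*{Introduction}

Let $\W$ be the law of a standard Brownian motion on $\mathcal{C}(\R_+,\R)$,
with coordinate process $X$ and filtration
$\mathcal{F}_s=\sigma\{X_u,\,u\le s\}$. To penalize $\W$ by nonnegative
weights $(\Gamma_t)_{t\ge0}$ is to form the probability measures
$$\W_t=\frac{\Gamma_t}{\W[\Gamma_t]}\cdot\W$$
and to look for their limit, on each $\mathcal{F}_s$, as $t\to\infty$.
B.~Roynette, P.~Vallois and M.~Yor found this limit for many weights (see
\cite{RVY1}, \cite{RVY2}), among them functions of the local time at zero,
functions of the supremum, and Feynman--Kac weights. J.~Najnudel \cite{N} then
proved a general theorem for $\Gamma_t=F((l_t^y(X))_{y\in\R})$, where
$l_t^y(X)$ denotes the local times and $F$ is any measurable functional
satisfying a condition of domination.

The original proof is the only one we know for the full statement. The later
general theorems of \cite[Section 1.2.5]{NRY} and \cite{NN} concern weights
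which decrease with $t$, and \cite{PYY} deals with the local time at zero at
random times.

The difficulty is to control $\sqrt t\,\W[\Gamma_t]$ when $F$ depends only on
the levels in an interval $[-c,c]$. In \cite{N}, a truncated expectation over
$\{|X_t|\ge c\}$ is computed for almost every $t$, from a path decomposition
of Leuridan, Biane and Yor. The formula is extended to every $t$ by continuity
and a monotone class argument. Two error terms are then bounded by means of
exponential inequalities for the oscillation of the local times at a fixed
time.

We use instead one identity (Proposition 2), which holds for every $t$ and
makes no distinction between $|X_t|\ge c$ and $|X_t|<c$. The path
decomposition, the extension in $t$, the error term on $\{|X_t|<c\}$ and the
exponential inequalities all disappear. The oscillation of the local times
has to be controlled only at inverse local times, where a moment bound is
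enough.

The idea behind this identity is classical. The splitting of a Brownian path
into independent reflected motions goes back to It\^o and McKean \cite{IM},
and its use for occupation times to D.~Williams \cite{Wi} (see also
\cite[Chapter 6]{KS} and \cite{PY}). Proposition 2 is the corresponding proof
of the arcsine law, carried out for an interval and conditionally on the
inner motion. From \cite{N} we keep the use of the Ray--Knight theorems, the
observation that the time spent outside the interval behaves as a hitting
time, and the final reduction by summation and the Markov property. No
result of \cite{N} is assumed.

There are six sections. Section 1 contains the definitions and the Theorem.
The identity is proved in Section 2, and the bound at inverse local times in
Section 3. Section 4 combines them to obtain the asymptotics of
$\W[\Gamma_t]$, and Section 5 concludes. Section 6, which the proof does not
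use, illustrates the hypotheses.

\section{Notation and statement of the theorem}

Let $B$ be a standard Brownian motion and $(L_t^y)$ its jointly continuous
local times; the superscript is the level. We write
$$L_t=(L_t^y)_{y\in\R},\qquad L_t^*=\sup_y L_t^y,\qquad
\tau_l^a=\inf\{t:\ L_t^a>l\}.$$
The law of $L_t^*/\sqrt t$ does not depend on $t>0$ and has moments of all
orders (see \cite[Chapter XI, \S2]{RY}). A \emph{functional} is a real Borel
function on $\mathcal{C}(\R,\R_+)$, for the topology of locally uniform
convergence. The symbol $K_n$ stands for a finite constant which depends only
on $n$ and may change from line to line.

We write BESQ($d$) for the squared Bessel process of dimension $d$. For
$l\ge0$, let $P_{l,+}$ be the law of $(Y^y)_{y\in\R}$, where $(Y^y)_{y\ge0}$
is a BESQ(2), $(Y^{-y})_{y\ge0}$ is an independent BESQ(0), and $Y^0=l$. Let
$P_{l,-}$ be the law of $(Y^{-y})_{y\in\R}$. We consider the $\sigma$-finite
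measures
$$I_\pm=\int_0^\infty dl\,P_{l,\pm},\qquad I=I_++I_-,$$
and denote by $I(F)$ the integral of $F$. The next three definitions come
from \cite{N}.

\textbf{Definition 1} (domination on an interval):
\textit{Let $c>0$, $n\ge0$, and let $h:\R_+\to\R_+$ be nonincreasing. A
functional $G$ satisfies $C(c,n,h)$ if $G(\ell)$ is determined by the
restriction of $\ell$ to $[-c,c]$ and
$$|G(\ell)|\le
\left(\frac{\sup_{[-c,c]}\ell+c}{\inf_{[-c,c]}\ell+c}\right)^{n}
h\Big(\inf_{[-c,c]}\ell\Big).$$
We set $N_c(h)=c\,h(0)+\int_0^\infty h(y)\,dy$.}

\textbf{Definition 2} (sums of dominated functionals):
\textit{$N^{(n)}(F)$ is the infimum of $\sum_{k\ge1}N_{c_k}(h_k)$ over all
pointwise convergent expansions $F=\sum_{k\ge1}G_k$ in which $G_k$ satisfies
$C(c_k,n,h_k)$ with $c_k\ge1$. It is infinite if there is no such expansion.}

\textbf{Definition 3} (shifted functionals):
\textit{For $\ell_0\in\mathcal{C}(\R,\R_+)$ and $x\in\R$, we set
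$$F^{\ell_0,x}(\ell)=F\big((\ell_0^y+\ell^{y-x})_{y\in\R}\big).$$}

Let $l_t(X)=(l_t^y(X))_{y\in\R}$. The result to be proved is the following.

\textbf{Theorem} (Najnudel \cite{N}):
\textit{Let $F$ be a nonnegative functional with $I(F)>0$ and
$N^{(n)}(F)<\infty$ for some $n\ge0$. Then
$$\W_t^F=\frac{F(l_t(X))}{\W[F(l_t(X))]}\cdot\W$$
is a well-defined probability measure for all large $t$, and there is a
probability measure $\W_\infty^F$ on $\mathcal{C}(\R_+,\R)$ such that, for all
$s\ge0$ and $\Lambda_s\in\mathcal{F}_s$,
$$\W_t^F(\Lambda_s)\underset{t\to\infty}{\longrightarrow}
\W_\infty^F(\Lambda_s)
=\W\left[\one_{\Lambda_s}\,\frac{I(F^{l_s(X),X_s})}{I(F)}\right].$$}

\textbf{Remark 1:} In \cite{N}, Definition 2 is phrased with the partial sums
$F_k$, and the condition $C(c_k,n,h_k)$ is written for $|F_k-F_{k-1}|$. It
must be understood that the difference $G_k=F_k-F_{k-1}$ itself, sign
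included, depends only on the levels in $[-c_k,c_k]$. This is how the
condition is used there (the proof of Proposition 4.2 of \cite{N} applies it
to the positive and negative parts of $G_k$), and Section 6 shows that the
statement would be false otherwise. The $F_k$ are also taken nonnegative in
\cite{N}, which we do not need.

\section{A representation of the local times in an interval}

By scaling, it will be enough to consider the interval $[-1,1]$. Let
$$A_t=\int_0^t\one_{|B_s|\le1}\,ds=\int_{-1}^1L_t^y\,dy.$$
Both $A_t$ and $t-A_t$ are continuous, nondecreasing, and tend a.s.\ to
infinity. If $s<t$ and $A_s=A_t$, the nonnegative continuous function
$L_t-L_s$ has integral zero on $[-1,1]$, so it vanishes there. Hence there is
a unique continuous process $\lambda=(\lambda_u^y)_{u\ge0,\,|y|\le1}$,
nondecreasing in $u$, such that
\begin{equation}\label{lambda}
L_t^y=\lambda_{A_t}^y\qquad(t\ge0,\ |y|\le1).
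\end{equation}
It satisfies $\int_{-1}^1\lambda_u^y\,dy=u$. We put
$$\kappa_u=\tfrac12(\lambda_u^{1}+\lambda_u^{-1}),\qquad
\Phi(z)=\sqrt{2/\pi}\int_0^z e^{-x^2/2}\,dx.$$

\textbf{Proposition 2:} \textit{For $0\le u<t$, almost surely,
$$\Prob(A_t\le u\mid\lambda)=\Phi\left(\frac{\kappa_u}{\sqrt{t-u}}\right).$$}

\textbf{Proof:} The martingales
$$\int_0^t\one_{|B_s|\le1}\,dB_s\qquad\text{and}\qquad
-\int_0^t\operatorname{sgn}(B_s)\one_{|B_s|>1}\,dB_s$$
are orthogonal, with brackets $A_t$ and $t-A_t$. By Knight's theorem
\cite[Theorem V.1.9]{RY}, they are equal to $\beta_{A_t}$ and
$\gamma_{t-A_t}$, where $\beta$ and $\gamma$ are independent Brownian motions.
Tanaka's formula at the levels $1$ and $-1$ gives
\begin{align}
(-1)\vee(B_t\wedge1)&=R_{A_t},\quad\text{where }
R_u=\beta_u+\tfrac12\lambda_u^{-1}-\tfrac12\lambda_u^{1},\label{inner}\\
(|B_t|-1)_+&=-\gamma_{t-A_t}+\kappa_{A_t}.\label{outer}
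\end{align}

By (\ref{lambda}) and (\ref{inner}), $R$ stays in $[-1,1]$, and
$\lambda^{\pm1}$ increases only when $R=\pm1$. So $R$ solves the Skorokhod
reflection problem for $\beta$ on $[-1,1]$. This problem has a unique
solution, which depends continuously on the driving path
\cite[Definition 1.2 and Corollary 1.6]{KLRS}. Thus $R$ is a measurable
function of $\beta$. So is $\lambda$, which is the continuous occupation
density of $R$: for Borel $f\ge0$,
$$\int_0^{A_t}f(R_v)\,dv=\int_0^tf(B_s)\one_{|B_s|\le1}\,ds
=\int_{-1}^1f(y)\lambda_{A_t}^y\,dy.$$
Therefore $\lambda$ is independent of $\gamma$.

Let $S_v=\max_{[0,v]}\gamma$. In (\ref{outer}), the left side is nonnegative
and $\kappa_{A_t}$ increases only when it vanishes. Skorokhod's lemma
\cite[Lemma VI.2.1]{RY} yields
$$\kappa_{A_t}=S_{t-A_t}.$$
The function $u\mapsto\kappa_u-S_{t-u}$ is nondecreasing on $[0,t]$ and
vanishes at $A_t$, so
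$$\{S_{t-u}<\kappa_u\}\subset\{A_t\le u\}\subset\{S_{t-u}\le\kappa_u\}.$$
Since $S_{t-u}$ is independent of $\lambda$ and has the law of $|B_{t-u}|$,
the first and the last events both have conditional probability
$\Phi(\kappa_u/\sqrt{t-u})$. \fin

\textbf{Corollary 2:} \textit{If the functional $G\ge0$ depends only on the
levels in $[-1,1]$, then for all $t>0$,
$$\sqrt{2\pi t}\;\E\big[G(L_t)\one_{A_t\le t/2}\big]
=\E\int_0^{t/2}G(\lambda_u)\sqrt{\frac{t}{t-u}}\;
e^{-\frac{\kappa_u^2}{2(t-u)}}
\left(2\,d\kappa_u+\frac{\kappa_u}{t-u}\,du\right).$$}

\textbf{Proof:} We have $G(L_t)=G(\lambda_{A_t})$. Given $\lambda$, the law of
$A_t$ on $[0,t/2]$ is the Stieltjes measure of
$u\mapsto\Phi(\kappa_u/\sqrt{t-u})$. Since $\kappa$ is continuous and
nondecreasing, with $\kappa_0=0$, the chain rule gives the formula. \fin

\section{Majorization at the inverse local times}

In this section, $G$ is a nonnegative functional depending only on the levels
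in $[-1,1]$. To pass to the limit in Corollary 2, we need the quantities
$$J_a(G)=\E\int_0^\infty G(\lambda_u)\,d\lambda_u^a
=\int_0^\infty\E[G(L_{\tau_l^a})]\,dl\qquad(|a|\le1),$$
where the second equality comes from the changes of variable $u=A_t$ and
$l=L_t^a$.

We use the Ray--Knight theorems in the following form. \emph{For $a\ge0$, the
processes $(L_{\tau_l^a}^{a+r})_{r\ge0}$ and $(L_{\tau_l^a}^{a-r})_{r\ge0}$
start from $l$. The first is a BESQ(0). The second is a Markov process which
evolves as a BESQ(2) for $r\le a$ and as a BESQ(0) for $r\ge a$.} The case
$a\le0$ is symmetric. This is the first Ray--Knight theorem for the path up
to the hitting time of $a$, combined with the second for the rest of the path,
by the additivity of squared Bessel processes (see
\cite[Chapter XI, \S\S1--2]{RY} and \cite[VI.52]{RW}).

\textbf{Proposition 3:} \textit{The following properties hold.}

\textit{1) $J_1(G)=I_+(G)$ and $J_{-1}(G)=I_-(G)$. In particular,
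$I(G)=2\,\E\int_0^\infty G(\lambda_u)\,d\kappa_u$.}

\textit{2) If $G$ satisfies $C(1,n,h)$, then $J_a(G)\le K_nN_1(h)$ for all
$a\in[-1,1]$.}

\textbf{Proof:} Write $Y=L_{\tau_l^a}$.

1) Take $a=1$. Under $dl\otimes\Prob$, the process $(Y^{1-r})_{0\le r\le1}$ is
a BESQ(2) started from the Lebesgue measure. The transition density of BESQ(2)
is symmetric, so the reversed process $(Y^y)_{0\le y\le1}$ is also a BESQ(2)
started from the Lebesgue measure. Given this process, $(Y^{-y})_{y\ge0}$ is a
BESQ(0) started from $Y^0$. This is the description of $I_+$ on the levels
$y\le1$. The case $a=-1$ is symmetric.

2) Let $D=\sup_{|y-a|\le2}|Y^y-l|$. By comparison with BESQ(2), the squared
norm of a planar Brownian motion, $D$ has moments of all orders. Each of the
two processes $(Y^{a\pm r}-l)_{0\le r\le2}$ is the sum of a drift term lying
in $[0,4]$ and of a continuous martingale with bracket
$4\int_0^rY^{a\pm v}\,dv\le8(l+D)$. For $p\ge1$, the Burkholder--Davis--Gundy
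and Jensen inequalities give $\|D\|_p\le4+K_p(l+\|D\|_p)^{1/2}$, and hence
\begin{equation}\label{moment}
\|D\|_p\le K_p\sqrt{1+l}.
\end{equation}
If $D\le l/2$, then $l/2\le Y\le3l/2$ on $[-1,1]$, so $G(Y)\le3^nh(l/2)$. If
$D>l/2$, we use $G(Y)\le h(0)(1+2D)^n$ and $1+2D\ge1+l$. In both cases,
$$G(Y)\le3^nh(l/2)+h(0)\,\frac{(1+2D)^{2n+4}}{(1+l)^{n+4}}.$$
By (\ref{moment}) with $p=2n+4$, we get
$\E[G(Y)]\le3^nh(l/2)+K_nh(0)(1+l)^{-2}$. It remains to integrate in $l$. \fin

\section{The asymptotics of the quantity $\E[F(L_t)]$}

We treat first the functionals of Definition 1, then those of Definition 2.

\textbf{Proposition 4.1:} \textit{Let $G$ satisfy $C(c,n,h)$, with
$N_c(h)<\infty$. Then:}

\textit{1) $I(|G|)\le K_nN_c(h)$, and $\sqrt{2\pi t}\;\E[|G(L_t)|]\le
K_nN_c(h)$ for all $t>0$.}

\textit{2) $\sqrt{2\pi t}\;\E[G(L_t)]\to I(G)$ as $t\to\infty$.}

\textbf{Proof:} Taking positive and negative parts, we may assume $G\ge0$. We
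may also assume $c=1$. Indeed, $\tilde G(\ell)=G((c\,\ell^{y/c})_{y\in\R})$
satisfies $C(1,n,h(c\,\cdot))$, with $N_1(h(c\,\cdot))=N_c(h)/c$, and scaling
gives $\E[G(L_{c^2t})]=\E[\tilde G(L_t)]$ and $I(\tilde G)=I(G)/c$. The bound
on $I(G)$ is now contained in Proposition 3.

Put $\xi=L_t^*/\sqrt t$, so that $G(L_t)\le h(0)(1+\sqrt t\,\xi)^n$. This
proves 1) for $t\le1$. For $t\ge1$, write
$$\sqrt{2\pi t}\;\E[G(L_t)]=M_t+\Delta_t^{(1)}+\Delta_t^{(2)},$$
where $M_t$ and $\Delta_t^{(1)}$ are the terms in $d\kappa_u$ and in $du$ of
Corollary 2, and $\Delta_t^{(2)}$ is the contribution of $\{A_t>t/2\}$.

In $M_t$, the factor multiplying $2G(\lambda_u)\,d\kappa_u$ is at most
$\sqrt2$, and tends to $1$ for each $u$. By Proposition 3 and dominated
convergence,
$$M_t\le\sqrt2\,I(G)\qquad\text{and}\qquad
M_t\underset{t\to\infty}{\longrightarrow}I(G).$$

In $\Delta_t^{(1)}$, the factor multiplying $G(\lambda_u)\,du$ is
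$\frac{\sqrt t}{t-u}\,ze^{-z^2/2}\le2/\sqrt t$, where $z=\kappa_u/\sqrt{t-u}$.
Since $u=\int_{-1}^1\lambda_u^a\,da$, Fubini's theorem and Proposition 3 give
$$\Delta_t^{(1)}\le\frac2{\sqrt t}\int_{-1}^1J_a(G)\,da
\le\frac{K_nN_1(h)}{\sqrt t}.$$

Finally, $A_t\le2L_t^*$, so $A_t>t/2$ implies $\sqrt t<4\xi$. Therefore
$$\Delta_t^{(2)}\le\sqrt{2\pi}\;h(0)\;
\E\big[4\xi\,(1+4\xi^2)^n\,\one_{4\xi>\sqrt t}\big].$$
The law of $\xi$ is fixed and has all its moments, so this is at most
$K_nh(0)$ and tends to zero. \fin

\textbf{Proposition 4.2:} \textit{Let $F\ge0$ be a functional with
$N^{(n)}(F)<\infty$. Then:}

\textit{1) $\sqrt{2\pi t}\;\E[F(L_t)]\le K_nN^{(n)}(F)$ for all $t>0$.}

\textit{2) $\sqrt{2\pi t}\;\E[F(L_t)]\to I(F)<\infty$ as $t\to\infty$.}

\textbf{Proof:} Let $F=\sum_kG_k$ be as in Definition 2, with
$\sum_kN_{c_k}(h_k)<\infty$. By Proposition 4.1, this series can be integrated
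term by term, both against $I$ and against the law of $L_t$. The term
$\sqrt{2\pi t}\,\E[G_k(L_t)]$ is at most $K_nN_{c_k}(h_k)$ in absolute value,
and tends to $I(G_k)$. Summing the bounds and taking the infimum over
expansions gives 1). Dominated convergence for series gives 2). \fin

\section{Proof of the Theorem}

This last step follows \cite[Section 5]{N}. We begin with the effect of a
shift on $N^{(n)}$.

\textbf{Lemma 5:} \textit{Let $\ell_0\in\mathcal{C}(\R,\R_+)$ be bounded,
$x\in\R$, and $w=1+|x|+\sup\ell_0$. Then
$$N^{(n)}(F^{\ell_0,x})\le w^{n+1}N^{(n)}(F).$$}

\textbf{Proof:} Let $G$ satisfy $C(c,n,h)$ with $c\ge1$, so that
$c+|x|+\sup\ell_0\le wc$. Then $G^{\ell_0,x}(\ell)$ depends only on the
restriction of $\ell$ to $[-wc,wc]$. If $m$ and $M$ are the minimum and the
maximum of this restriction,
$$|G^{\ell_0,x}(\ell)|\le\left(\frac{M+\sup\ell_0+c}{m+c}\right)^nh(m)
\le w^n\left(\frac{M+wc}{m+wc}\right)^nh(m).$$
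Hence $G^{\ell_0,x}$ satisfies $C(wc,n,w^nh)$, and
$N_{wc}(w^nh)\le w^{n+1}N_c(h)$. We apply this to each term of an expansion of
$F$. \fin

\textbf{Proof of the Theorem:} By Proposition 4.2,
$\sqrt{2\pi t}\,\W[F(l_t(X))]$ tends to $I(F)\in(0,\infty)$, so $\W_t^F$ is
defined for large $t$. For $t>s$ and $\Lambda_s\in\mathcal{F}_s$, the Markov
property gives
$$\W[\one_{\Lambda_s}F(l_t(X))]=\W[\one_{\Lambda_s}\Psi_{t-s}(l_s(X),X_s)],
\qquad\text{where }\Psi_r(\ell_0,x)=\E[F^{\ell_0,x}(L_r)].$$
By Lemma 5 and Proposition 4.2, $\sqrt{2\pi(t-s)}\,\Psi_{t-s}(l_s(X),X_s)$
tends a.s.\ to $I(F^{l_s(X),X_s})$, and is bounded by the integrable variable
$$K_n\Big(1+|X_s|+\sup_yl_s^y(X)\Big)^{n+1}N^{(n)}(F).$$
Dominated convergence yields
$$\W_t^F(\Lambda_s)\underset{t\to\infty}{\longrightarrow}
\W\left[\one_{\Lambda_s}\frac{I(F^{l_s(X),X_s})}{I(F)}\right].$$
The right side is a measure on $\mathcal{F}_s$. The left side shows that it
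has mass one, and that these measures are consistent as $s$ varies. On
$\mathcal{C}(\R_+,\R)$, a consistent family of probability measures on the
$\mathcal{F}_s$ extends to a unique probability measure
\cite[Theorem 1.3.5]{SV}. This extension is $\W_\infty^F$. \fin

\section{Examples}

I) \textbf{First example} (penalization by local times at finitely many levels)

Let $F(\ell)=\phi(\ell^{y_1},\dots,\ell^{y_m})$, where $\phi$ is Borel and
$0\le\phi(l_1,\dots,l_m)\le h(\min_il_i)$ for a nonincreasing integrable $h$.
Then $F$ satisfies $C(c,0,h)$ with $c=1\vee\max_i|y_i|$, and the Theorem
applies as soon as $I(F)>0$. For $F(\ell)=\phi(\ell^0)$, we have
$I(F)=2\int_0^\infty\phi$. This agrees with L\'evy's identity in law between
$L_t^0$ and $|B_t|$, which gives
$$\sqrt{2\pi t}\;\E[\phi(L_t^0)]=2\int_0^\infty\phi(l)\,e^{-l^2/2t}\,dl.$$

These weights appear in \cite[Section 6]{N}, together with the supremum and
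Feynman--Kac weights. For the last two, the approximation $F_k$ chosen there
depends only on $[-c_k,c_k]$, with $c_k$ increasing, so Definition 2 is
satisfied in the sense of Remark 1.

II) \textbf{Second example} (the role of the sign in Remark 1)

Let $H(\ell)=e^{-\ell^0}$. Put $F(\ell)=2H(\ell)$ if $\ell$ has unbounded
support, and $F(\ell)=0$ otherwise. With $F_0=0$, $F_1=H$ and $F_k=F$ for
$k\ge2$, we have $|F_1-F_0|=|F_2-F_1|=H$, and the other differences vanish.
The functional $H$ satisfies $C(1,0,h)$ with $h(l)=e^{-l}$. Under $I$, almost
every function has unbounded support, so $I(F)=2I(H)=4$. However, $F(L_t)=0$
a.s.\ for every $t$, and $\W_t^F$ is never defined. A condition on the
absolute values $|F_k-F_{k-1}|$ alone is therefore not enough.

\begin{thebibliography}{KLRS07}

\bibitem[IM65]{IM} K.~It\^o and H.~P.~McKean.
\emph{Diffusion processes and their sample paths}. Springer, 1965.

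\bibitem[KLRS07]{KLRS} {\L}.~Kruk, J.~Lehoczky, K.~Ramanan and S.~Shreve.
An explicit formula for the Skorokhod map on $[0,a]$.
\emph{Ann. Probab.} 35 (2007), 1740--1768. arXiv:0710.2977.

\bibitem[KS91]{KS} I.~Karatzas and S.~Shreve.
\emph{Brownian motion and stochastic calculus}. Second edition, Springer, 1991.

\bibitem[Naj08]{N} J.~Najnudel.
Penalizations of the Brownian motion with a functional of its local times.
\emph{Stochastic Process. Appl.} 118 (2008), 1407--1433.
We use the numbering of arXiv:math/0701526.

\bibitem[NN09]{NN} J.~Najnudel and A.~Nikeghbali.
On penalisation results related with a remarkable class of submartingales.
arXiv:0911.4365.

\bibitem[NRY09]{NRY} J.~Najnudel, B.~Roynette and M.~Yor.
\emph{A global view of Brownian penalisations}. MSJ Memoirs 19, 2009.
arXiv:0905.2220.

\bibitem[PY03]{PY} J.~Pitman and M.~Yor.
Hitting, occupation and inverse local times of one-dimensional diffusions:
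martingale and excursion approaches. \emph{Bernoulli} 9 (2003), 1--24.

\bibitem[PYY16]{PYY} C.~Profeta, K.~Yano and Y.~Yano.
Local time penalizations with various clocks for one-dimensional diffusions.
arXiv:1608.07006.

\bibitem[RVY06a]{RVY1} B.~Roynette, P.~Vallois and M.~Yor.
Limiting laws associated with Brownian motion perturbed by normalized
exponential weights, I. \emph{Studia Sci. Math. Hungar.} 43 (2006), 171--246.

\bibitem[RVY06b]{RVY2} B.~Roynette, P.~Vallois and M.~Yor.
Limiting laws associated with Brownian motion perturbed by its maximum,
minimum and local time, II. \emph{Studia Sci. Math. Hungar.} 43 (2006),
295--360.

\bibitem[RW00]{RW} L.~C.~G.~Rogers and D.~Williams.
\emph{Diffusions, Markov processes and martingales}, Volume 2.
Cambridge University Press, 2000.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor.
\emph{Continuous martingales and Brownian motion}. Third edition, Springer,
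1999.

\bibitem[SV79]{SV} D.~W.~Stroock and S.~R.~S.~Varadhan.
\emph{Multidimensional diffusion processes}. Springer, 1979.

\bibitem[Wil69]{Wi} D.~Williams.
Markov properties of Brownian local time.
\emph{Bull. Amer. Math. Soc.} 75 (1969), 1035--1036.

\end{thebibliography}
\end{document}
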